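\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\g}{\mathfrak g}
\newcommand{\cc}{\mathfrak c}
\newcommand{\R}{\mathbb R}
\newcommand{\X}{\mathcal X}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\rk}{\operatorname{rank}}
\newcommand{\df}{\operatorname{def}}
\newtheorem{theo}{Theorem}[section]
\newtheorem{pr}{Proposition}[section]
\newtheorem{Le}{Lemma}[section]
\newtheorem{Def}{Definition}[section]
\newtheorem{exem}{Example}

\begin{document}

\title{Ricci-flat metrics on 2-step nilpotent Lie groups with a small abelian factor}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that every 2-step nilpotent Lie group with $p$-dimensional commutator subgroup carries a left-invariant Ricci-flat pseudo-Riemannian metric after multiplication by $\R^t$, with $t=O(\sqrt p)$. We also give explicit conditions under which no abelian factor is needed.
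\end{abstract}

\section{Introduction}

A left-invariant Ricci-flat Riemannian metric is flat. In Lorentzian signature there are nonflat examples on nilpotent Lie groups, but the groups involved are very special (see \cite{GB,BT}). When all signatures are allowed no obstruction is known, and Conti, del Barco and Rossi \cite{CBR} asked whether every nilpotent Lie algebra admits a Ricci-flat metric. Conti \cite{C1} proved that this is so in dimension at most $7$, and in dimension at most $9$ in the presence of a nice basis; his paper also lists the other known classes. The companion question for nonzero scalar curvature has a negative answer \cite{C2}.

The problem is open already in step two. There it is solved for the Lie algebras attached to graphs or quivers \cite{CBR,Mi}, and for those with a large center, for instance when $2\dim\mathrm Z(\g)\geq\dim\g-3$ \cite{CBR}. The last criterion shows that a 2-step nilpotent Lie algebra acquires a Ricci-flat metric after the addition of an abelian factor, whose dimension may be comparable to $\dim\g$. The metrics of \cite{CBR,C1} make each of the two terms of the Ricci tensor vanish. Here we let the two terms cancel each other.

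Let us describe the method. Write $\g=V\oplus[\g,\g]$. We view $\g$ as a central extension, by a null subspace $N\subset[\g,\g]$, of an algebra in which a subspace $W\subset V$ becomes abelian. The Ricci tensor is then the difference of two quadratic forms, and it is enough that they have the same rank and index (Proposition \ref{crit}). A single very long timelike vector lowers the rank of the first form by a prescribed amount. It remains to bring the two ranks close enough, which we do by exchanging the vectors of $W$ one at a time and by a dimension count.

Call $\df(S)=\dim S-\dim[S,S]$ the \emph{defect} of a subspace $S\subset V$, and say that $S$ is \emph{semistable} if none of its subspaces has a larger defect.

\begin{theo}\label{main1}
There is an absolute constant $C$ with the following property. If $\g$ is a real 2-step nilpotent Lie algebra and $t\geq C\sqrt{\dim[\g,\g]}$, then $\g\oplus\R^t$ admits a Ricci-flat metric.
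\end{theo}

\begin{theo}\label{main2}
Let $\g=V\oplus[\g,\g]$ be a real 2-step nilpotent Lie algebra, $m=\dim V$ and $p=\dim[\g,\g]$. Then $\g$ itself admits a Ricci-flat metric in each of the following cases:
\begin{enumerate}
\item[(i)] $m>2p$;
\item[(ii)] $m-p\leq(m/7)^{1/3}$;
\item[(iii)] $V$ is semistable, $m-p\geq C\sqrt p$ and $m\neq2p$.
\end{enumerate}
\end{theo}

These results do not settle the question of \cite{CBR}, even in step two: outside the cases of Theorem \ref{main2}, we have not been able to remove the abelian factor. We make no attempt to optimize $C$.

\paragraph{Outline of the paper} Section 2 collects notation and linear algebra. In Section 3 we reduce Ricci-flatness to the comparison of two quadratic forms and treat cases (i) and (ii). Section 4 contains the dimension count (Proposition \ref{count}). Section 5 constructs the metric through a series of lemmas, and ends with the proofs of the theorems and two examples.

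\section{Preliminaries}

A \emph{metric} is a nondegenerate symmetric bilinear form. Let $(e_i)$ be an orthonormal basis of a nilpotent metric Lie algebra, with $\epsilon_i=\langle e_i,e_i\rangle$. Then (see \cite[Section 2]{BT})
\begin{equation}\label{ric}
2\,\mathrm{ric}(u,v)=\sum_{i<j}\epsilon_i\epsilon_j\langle[e_i,e_j],u\rangle\langle[e_i,e_j],v\rangle-\sum_i\epsilon_i\langle[u,e_i],[v,e_i]\rangle .
\end{equation}

Throughout, $\g=V\oplus Z$ with $Z=[\g,\g]$ central, and $\delta=\df(V)$. We regard $\xi\in Z^*$ as the skew form $\xi(u,v)=\xi([u,v])$ on $V$, and write $\xi u=\xi(u,\cdot)$. Let $K\subset Z^*$ and $W\subset V$ be subspaces. We say that $W$ is \emph{$K$-isotropic} if $K(W,W)=0$. We denote by $KW$ the image of $K\otimes W\to V^*$, and call the elements of the kernel \emph{relations}.

An element of $S^2E$ is a quadratic form on $E^*$. Its \emph{support} is the smallest subspace $E'$ such that it lies in $S^2E'$. If $P,Q\in S^2E$ are positive semidefinite and $\eta>0$ is small, then $P-\eta Q$ is nondegenerate on the sum of the two supports and has $\rk P$ positive squares.

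All sets below are semialgebraic. Dimensions are counted after a partition into finitely many smooth pieces on which the relevant ranks are constant. \emph{Generic} means outside a proper algebraic subset, and the constants in $O(\cdot)$ are absolute.

For a family of linear maps $\Phi_b:E\to F$ we have
\begin{equation}\label{dual}
\dim\{(b,e):\Phi_be=0\}-\dim E=\dim\{(b,f):\Phi_b^*f=0\}-\dim F,
\end{equation}
since both sides equal the maximum over the pieces of the dimension minus $\rk\Phi_b$. This is the symmetry behind the geometric rank of \cite{KMZ}. Replacing $\Phi_be=0$ by an inhomogeneous equation cannot increase the left side.

The next lemma is classical (see \cite{Fl} for (a) and \cite{BS} for (b)).

\begin{Le}\label{lin}
Let $\mathcal L$ be a linear space of maps $E\to F$.
\begin{enumerate}
\item[(a)] If $f\in\mathcal L$ has maximal rank, then $f'(\ker f)\subset\mathrm{Im}f$ for all $f'\in\mathcal L$. The same holds if $f'$ is tangent at $f$ to a manifold of maps of constant rank.
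\item[(b)] If every nonzero $f\in\mathcal L$ has rank at least $\dim\mathcal L$, then $f\mapsto fv$ is injective for generic $v\in E$.
\end{enumerate}
\end{Le}

\begin{proof}
For (a), differentiate the Schur complement of an invertible block of $f$ of maximal size. For (b), apply (a) to the evaluation maps $\mathcal L\to F$. If $v$ is generic and $fv=0$ with $f\neq0$, then $\mathrm{Im}f\subset\mathcal Lv$, which has dimension less than $\dim\mathcal L$.
\end{proof}

A \emph{core} of $\g$ is a semistable subspace $S\subset V$ with $\df(S)=\delta$. If $\delta>0$, every subspace of defect at least $\delta$ contains a core. Indeed, take a minimal subspace of defect at least $\delta$, and note that passing to a hyperplane lowers the defect by at most one.

From now on, whenever a core $S$ is given, we put
\[T=[S,S],\qquad m=\dim S,\qquad p=\dim T,\qquad\text{so that }\ m-p=\delta .\]
Ranks of elements of $T^*$ and of the maps $\ad_v$, $v\in S$, are then computed on $S$.

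\begin{Le}\label{strata}
Let $S$ be a core.
\begin{enumerate}
\item[(a)] The forms $\xi\in T^*$ of rank $\rho$ form a set of dimension at most $\rho$.
\item[(b)] The vectors $v\in S$ with $\rk\ad_v=\rho$ form a set of dimension at most $\delta+\rho$. Hence $[v,S]=T$ for generic $v$, and each equation $[v,w]=z$ has codimension at least $p$ in $S\times S$.
\item[(c)] Let $s\geq4$ and $\binom s2\leq p$, and let $H\subset S$ be generic of dimension $s$. Then $\dim[H,H]=\binom s2$, and every nonzero $\xi\in T^*$ vanishing on $[H,H]$ has rank greater than $\binom s2$.
\end{enumerate}
\end{Le}

\begin{proof}
(a) By Lemma \ref{lin}(a), the tangent space at a smooth point $\xi$ annihilates $[\ker\xi,\ker\xi]$. By semistability this subspace has dimension at least $m-\rho-\delta=p-\rho$.

(b) By (a), the pairs $(\xi,v)$ with $\xi v=0$ form a set of dimension at most $m$. The fibre over $v$ has dimension $p-\rk\ad_v$. This gives the first assertion, and the other two follow from it.

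(c) Fix $\xi$ of rank $\rho>0$. The $\xi$-isotropic $s$-tuples whose image in $S/\ker\xi$ has dimension $j\leq\rho/2$ have codimension $(s-j)(\rho-j)+\binom j2$. This equals $\binom s2$ if $j=s$, and is at least $\rho$ otherwise. By (a), the forms of rank $\rho$ vanishing on a generic tuple form a cone of dimension at most $\min(\rho,p)-\min(\rho,\binom s2)$. This cone is empty if $\rho\leq\binom s2$, and its dimension never exceeds $p-\binom s2$.
\end{proof}

\section{Ricci-flat metrics with degenerate center}

Let $K\subset Z^*$ have a basis $(\xi_1,\ldots,\xi_k)$, and let $W$ be $K$-isotropic. For $h=\sum\epsilon_iw_i^2\in S^2W$ put
\[A(h)=\sum_{i<j}\epsilon_i\epsilon_j[w_i,w_j]^2\in S^2Z,\qquad B(h)=\sum_{a,i}\epsilon_i(\xi_aw_i)^2\in S^2V^* .\]
Both depend only on $h$; the first is the image of $\Lambda^2h$ under the bracket. If $h$ is positive definite on $W$, they are positive definite on $[W,W]$ and on $KW$ respectively.

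\begin{pr}\label{crit}
Suppose that $\dim W=\delta+k$, that $h$ is nondegenerate on $W$, and that $A(h)$ and $B(h)$ have the same rank and the same number of negative squares. Then $\g$ admits a Ricci-flat metric.
\end{pr}

\begin{proof}
Let $N\subset Z$ be the annihilator of $K$, and write $V=W\oplus V_0$ and $Z=N\oplus Z_0$. Then $\dim N=\dim V_0$, $A(h)\in S^2N$ and $B(h)\in S^2V_0^*$. By hypothesis, some isomorphism $N\to V_0^*$ carries $A(h)$ to $B(h)$.

Use this isomorphism to pair $N$ with $V_0$, and declare both subspaces null. Put the metric $h^{-1}$ on $W$ and the metric $\sum\xi_a^2$ on $Z_0$, and make $W$, $Z_0$ and $V_0\oplus N$ mutually orthogonal. Modulo terms with a central factor, the inverse metric is $h$. So the two sums in \eqref{ric} are the image of $A(h)$ and the form $B(h)$, and they cancel.
\end{proof}

If $\delta\leq0$ we may take $W=0$ and $k=-\delta$. If $\delta=1$ we may take $K=0$ and any line $W$. We therefore assume $\delta\geq2$.

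\begin{Le}\label{small}
If $\g$ has a core with $p<\delta$, then $\g$ admits a Ricci-flat metric.
\end{Le}

\begin{proof}
Choose $x\neq0$ in $S$ with $[x,S]=T$, a basis $(x,c_1,\ldots,c_{\delta-1})$ of its centralizer in $S$, and a right inverse $\iota:T\to S$ of $\ad_x$. Identify $T$ with $\R^p$, with standard basis $(z_i)$. For a positive semidefinite $p\times p$ matrix $P$, put
\[w_i=c_i+\varepsilon\,\iota Pz_i\quad(i\leq p),\qquad w_i=c_i\quad(i>p).\]
The vectors $x,w_1,\ldots,w_{\delta-1}$ are independent. For $h=\sum w_i^2-\varepsilon^{-2}x^2$ we get
\[A(h)=G(\varepsilon P)-P^2,\qquad G(\varepsilon P)=\sum_{i<j}[w_i,w_j]^2\geq0 .\]
For small $\varepsilon$, the map $P\mapsto G(\varepsilon P)^{1/2}$ preserves the set $\{P\geq0,\ \|P\|\leq\|G(0)\|^{1/2}+1\}$. At a Brouwer fixed point $A(h)=0$, and Proposition \ref{crit} applies with $K=0$.
\end{proof}

\begin{Le}\label{large}
If $\dim V\geq7\delta^3$, then $\g$ admits a Ricci-flat metric.
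\end{Le}

\begin{proof}
Let $\rho=4\delta^2$, and let $\Sigma$ be the cone of vectors $u\in V$ with $\dim[u,V]\leq\rho$.

Suppose first that $\Sigma$ has codimension less than $2\delta$. At a smooth point $u$ of a piece of maximal dimension, intersect the tangent space with the centralizer of $u$. We get a subspace $V'$ with $\dim V'>\dim V-2\delta-\rho>(\delta-1)(\rho+1)$. By Lemma \ref{lin}(a), $[V',V']\subset[u,V]$. So we can choose $\delta$ independent commuting vectors of $V'$, one after the other. Their span has $A(h)=0$ for every $h$, and we take $K=0$.

Otherwise, a generic $W$ of dimension $r=2\delta-1$ meets $\Sigma$ only in $0$. Build it through a generic flag $(W_j)$. Lemma \ref{lin}(b), applied to the maps $\ad_u:V\to Z/[W_j,W_j]$ with $u\in W_j$, gives $\dim[W,W]=\binom r2=kr$, where $k=\delta-1$.

Let $D$ be the annihilator of $[W,W]$, and let $K_j\subset D$ have dimension $j<k$. For $0\neq u\in W$, the map $D\to V^*/K_jW$, $\xi\mapsto\xi u$, has rank greater than $\rho-(2k-1)r\geq r$. Lemma \ref{lin}(b) therefore yields, one form at a time, a subspace $K\subset D$ of dimension $k$ with $\dim KW=kr$. Now take $h$ positive definite in Proposition \ref{crit}.
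\end{proof}

\section{Isotropic frames of a core}

Let $S$ be a core. In this section only, covectors and relations are taken in $S^*$.

Denote by $\X(k,i)$ the set of tuples $(\xi_1,\ldots,\xi_k,w_1,\ldots,w_i)\in(T^*)^k\times S^i$ such that $\xi_a(w_j,w_{j'})=0$ for all indices and the $ki$ covectors $\xi_aw_j$ are independent. It is Zariski open in a vector bundle over $\X(k,i-1)$. So, when it is not empty, it is an irreducible rational variety of dimension
\[d(k,i)=kp+im-k\tbinom i2 .\]
It is invariant under changes of basis, and forgetting some of the vectors of a generic point gives a generic point. We write $K$ for the span of the forms and $W_j$ for the span of the first $j$ vectors.

\begin{Le}\label{cov}
Let $R\subset S^*$ be a subspace depending rationally on $(\xi_1,\ldots,\xi_k,w_1)$. At a generic point of $\X(k,u)$, the restriction of $R$ to $\mathrm{span}(w_2,\ldots,w_u)$ has rank at least $\min(u-1,\dim R-k)$.
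\end{Le}

\begin{proof}
Suppose that adding $w_{j+1}$ does not increase the generic rank, and let $R_0\subset R$ be the annihilator of $w_2,\ldots,w_{j+1}$. Then $R_0$ vanishes on every possible choice of $w_{j+1}$, so $R_0\subset KW_j$. By symmetry, the same inclusion holds when any other one of $w_2,\ldots,w_{j+1}$ is omitted instead of $w_{j+1}$. Since $K\otimes W_{j+1}$ has no relation, the intersection of these spaces is $Kw_1$. Thus $\dim R_0\leq k$.
\end{proof}

The main point of this section is that relations appear only when $ki$ is close to $p$.

\begin{pr}\label{count}
There are absolute constants $c,\varepsilon_0>0$ such that $\X(k,i)\neq\emptyset$ whenever $1\leq k\leq\varepsilon_0\sqrt p$ and $(k+20)i\leq p-ck$.
\end{pr}

We view a relation $\sigma\in K\otimes W$ as a map $K^*\to W$, and call its image its \emph{support}. The proof rests on two estimates. Both concern isotropic tuples $(\xi_1,\ldots,\xi_k,w_1,\ldots,w_\tau)$ made of independent forms and independent vectors, and both assume $k\leq\varepsilon_0\sqrt p$.

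\begin{Le}\label{one}
The tuples which have a relation of rank $\tau$, and no nonzero relation of smaller rank, form a set of dimension at most $d(k,\tau)-p+\tau k+O(k)$.
\end{Le}

\begin{proof}
At the cost of $\tau k$ parameters, we may change the basis of $K$ so that the relation reads $\sum_{a\leq\tau}\xi_aw_a=0$. For $\tau=1$ the bound follows from Lemma \ref{strata}(a).

Let $\tau\geq2$ and $b=(\xi_3,\ldots,\xi_k,w_1,\ldots,w_\tau)$. No proper subspace of $W_\tau$ supports a relation. Hence, in whatever order the vectors are chosen, the $(j+1)$-th lies in a space of dimension $m-(k-2)j$. So $b$ ranges over a set of dimension at most
\[\beta=(k-2)p+\tau m-(k-2)\tbinom\tau2 .\]
Let $W'=\mathrm{span}(w_3,\ldots,w_\tau)$. Given $b$, the pair $(\xi_1,\xi_2)$ lies in a fibre of the linear map
\[\Phi_b(\xi_1,\xi_2)=(\xi_1w_1+\xi_2w_2,\ \xi_1|_{W'},\ \xi_2|_{W'})\in S^*\oplus(\Lambda^2W'^*)^2 .\]
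Write $\mu:\Lambda^2S\to T$ for the bracket. By \eqref{dual}, the dimension we want is at most $2p-m-2\binom{\tau-2}2+\dim\mathcal D$, where
\[\mathcal D=\{(b,v,\omega_1,\omega_2):\ v\in S,\ \omega_a\in\Lambda^2W',\ [v,w_a]=\mu(\omega_a)\text{ for }a=1,2\}.\]
It is thus enough to prove that $\dim\mathcal D\leq\beta+\delta$. Put $\rho=\rk\ad_v$. By Lemma \ref{strata}(b), $v$ contributes at most $\delta+\rho$ parameters.

If $\omega_1=\omega_2=0$, choose $w_1$ first. It commutes with $v$, which saves $\rho$ parameters, as required.

Otherwise we may assume that $\omega_1$ has a nonzero coefficient on $w_3\wedge w_4$. Choose $w_3,w_4,w_1,w_2$ last, and forget the isotropy conditions on them. Together with the coefficients of $\omega_1$ and $\omega_2$, this adds $O(k^2)$ parameters. The equations on $w_1$ and $w_2$ save $2\rho$, so the total is at most $\beta+\delta-\rho+O(k^2)$. This suffices unless $\rho=O(k^2)$.

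In that last case, use also the condition $\mu(\omega_1)\in[v,S]$. We have $\mu(\omega_1)=\lambda[w_3+u,w_4+u']+z$, where $\lambda\neq0$ and $u,u',z$ depend only on the earlier choices. By Lemma \ref{strata}(b), the condition saves a further $p-\rho$ parameters. This is enough when $\varepsilon_0$ is small.
\end{proof}

\begin{Le}\label{four}
Let $\tau\leq2k$. The tuples whose space of relations has dimension between $4$ and $k$, and whose nonzero relations all have rank greater than $20$, form a set of dimension at most $d(k,\tau)-4p+O(k^2)$.
\end{Le}

\begin{proof}
Take independent relations $\sigma_1,\ldots,\sigma_4$. Applying Lemma \ref{lin}(b) four times, we find $\lambda_1,\ldots,\lambda_4\in K^*$ such that the sixteen vectors $x_{j\nu}=\sigma_\nu(\lambda_j)$ are independent. At the cost of $O(k^2)$ parameters, we may fix the coefficients of the $\sigma_\nu$, assume that the $x_{j\nu}$ are among the $w$'s, and assume that the relations read
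\begin{equation}\label{four-eq}
\sum_{j\leq4}\xi_jx_{j\nu}=\alpha_\nu\qquad(\nu=1,\ldots,4),
\end{equation}
where $\alpha_\nu$ does not involve $\xi_1,\ldots,\xi_4$. Forget the $O(k^2)$ isotropy conditions which involve these four forms or the $x_{j\nu}$. Since there are at most $k$ relations, the remaining forms and vectors depend on at most $d(k-4,\tau-16)+O(k^2)$ parameters.

It is now enough to show that \eqref{four-eq} has codimension at least $4p$ in $(T^*)^4\times S^{16}$. The dual equations are $\sum_\nu[x_{j\nu},v_\nu]=0$ for $j=1,\ldots,4$. Putting $\rho_\nu=\rk\ad_{v_\nu}$, their solution set has dimension at most
\[\sum_\nu(\delta+\rho_\nu)+16m-4\max_\nu\rho_\nu\leq16m+4\delta .\]
By \eqref{dual}, the solutions of \eqref{four-eq} have dimension at most $4p-4m+16m+4\delta=16m$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{count}]
Take a counterexample with $i$ minimal. Add a new isotropic vector to the points of $\X(k,i-1)$, with independent forms if $i=1$. This gives a set $\mathcal Y$ of tuples of dimension $d(k,i)$. At each point of $\mathcal Y$, the space $R$ of relations has dimension between $1$ and $k$.

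Suppose that at each point of a piece of $\mathcal Y$ of full dimension we select a subspace of $W_i$ of dimension $\tau$. Replace $(w_j)$ by a generic basis whose first $\tau$ vectors span that subspace, and put $t_j=\dim R\cap(K\otimes W_j)$. Such bases have codimension $\tau(i-\tau)$ among all bases, so the new tuples form a set of dimension at least $d(k,i)-\tau(i-\tau)$. On the other hand, $w_{j+1}$ lies in a space of dimension $m-kj+t_j$. Consequently, if the forms and the first $\tau$ vectors range over a set of dimension at most $d(k,\tau)-N$, then
\begin{equation}\label{key}
N\leq\tau(i-\tau)+\sum_{j=\tau}^{i-1}t_j .
\end{equation}
One of the following three cases holds on a piece of full dimension.

\emph{Case 1: the least rank $\tau$ of a nonzero relation is at most $20$.} Select the support of such a relation. By Lemma \ref{one} and \eqref{key}, $p\leq(k+20)i+O(k)$. This is false for large $c$.

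\emph{Case 2: the least rank exceeds $20$, and some subspace of dimension at most $2k$ supports four independent relations.} Select this subspace. By Lemma \ref{four} and \eqref{key}, $4p-O(k^2)\leq3ki\leq3p$. This is false for small $\varepsilon_0$.

\emph{Case 3: neither of the above.} Select the support $W_\tau$ of a relation of least rank, so that $\tau\leq\min(k,i)$. We claim that $t_j\leq3$ for $\tau\leq j\leq i-5$.

Each $W_j$ is a generic hyperplane of $W_{j+1}$ containing $W_\tau$. As $\dim R\leq k$, we have $t_{j+1}-t_j\leq k/5$ for some $j\geq i-5$. Apply Lemma \ref{lin}(a) to the maps $R\cap(K\otimes W_{j+1})\to K$ obtained by contracting with elements of $(W_{j+1}/W_\tau)^*$. It shows that every relation in $K\otimes W_j$ has rank at most $k/5$ modulo $W_\tau$. Four independent such relations would be supported in dimension at most $k+4k/5$, which is excluded. This proves the claim.

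Lemma \ref{one} and \eqref{key} now give
\[p\leq\tau k+\tau(i-\tau)+3i+O(k)\leq(k+3)i+O(k),\]
which is again false for large $c$.
\end{proof}

\section{Construction of the metric}

This section is devoted to the following statement.

\begin{pr}\label{mainpr}
For a sufficiently large absolute constant $C$, let $S$ be a core with $p\geq\delta\geq C\sqrt p$. Assume one of the following:
\begin{enumerate}
\item[(A)] $S$ contains a subspace of dimension at least $C\sqrt p$ which is central in $\g$;
\item[(B)] $S=V$ and $p>\delta$.
\end{enumerate}
Then $\g$ admits a Ricci-flat metric.
\end{pr}

We argue by contradiction, and \emph{assume until the end of the proof that $\g$ has no Ricci-flat metric}. Fix a linear section $T^*\to Z^*$, so that the elements of $T^*$ become forms on $V$.

Put $s=\lceil6\sqrt p\rceil$. Put $l=1$ if we are in case (B) and $p<1.01\,\delta$, and $l=\lceil100p/\delta\rceil$ otherwise. Finally put $i=\lfloor(p-cl)/(l+20)\rfloor$. For large $C$ we have
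\begin{equation}\label{par}
l\leq\min\Big(\frac s{10},\varepsilon_0\sqrt p\Big),\quad ls\leq\frac p{1000},\quad s\leq\frac\delta{10^5},\quad10s\leq i\leq\delta,\quad li\geq p-\delta+\frac\delta{50}.
\end{equation}
For the last inequality, note that $li\geq p/22$ if $l=1$, and $li\geq p-\delta/5-(c+1)l$ otherwise.

By Proposition \ref{count} we can choose a generic point of $\X(l,i)$. Let $L$ be the span of its forms and $x=w_1$, and let $\cc$ be the centralizer of $x$ in $S$. Put
\[H=\mathrm{span}(w_2,\ldots,w_{s+1}),\quad Y=\mathrm{span}(w_{s+2},\ldots,w_{3s+1}),\quad U=\mathrm{span}(w_1,\ldots,w_{10s}).\]
For $K\subset L$ and $F\subset S$, write $F^K=\{v\in S:K(F,v)=0\}$.

\begin{Le}\label{setup}
\begin{enumerate}
\item[(a)] Nonzero forms of $L$ have rank at least $p/2$.
\item[(b)] $\dim\cc=\delta$ and $\dim[x,U]=10s-1$.
\item[(c)] $[H,H]$ is the annihilator of $L$ in $T$.
\item[(d)] A generic form of $L$ has rank at least $5s$ on $U\times\cc$.
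\end{enumerate}
\end{Le}

\begin{proof}
Assertions (a) and (b) follow from Lemma \ref{strata} and from Lemma \ref{cov} with $R=T^*x$.

For (c), it is enough to find one point of $\X(l,s)$ with this open property. Let $s_0\leq2\sqrt p$ be maximal with $\binom{s_0}2\leq p-l$, and take a generic $s_0$-tuple of vectors. By Lemma \ref{strata}(c), the space $D$ of forms vanishing on it satisfies $l\leq\dim D<l+s_0$, and its nonzero elements have rank at least $p/2$. They still have rank greater than $l+1$ on any subspace of codimension at most $2ls$.

Choose $L_0\subset D$ of dimension $l$. Suppose that $\zeta\in D\setminus L_0$ vanishes on the span $F$ of the current tuple. Lemma \ref{lin}(b), applied to $L_0+\R\zeta$ on $F^{L_0}$, gives $w,w'\in F^{L_0}$ with $L_0(w,w')=0$ and $\zeta(w,w')\neq0$. We append these two vectors. After at most $s_0$ such steps, and after padding with zeros, we have an $L_0$-isotropic $s$-tuple on which only the forms of $L_0$ vanish.

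Lemma \ref{lin}(b) also gives, one vector at a time, an $L_0$-isotropic $s$-tuple in $F^{L_0}$ without relations. Adding a small generic multiple of it to the first tuple gives the desired point.

For (d), by Lemma \ref{cov} with $R=\xi_1\cc$, it suffices to show that a generic $\xi\in T^*$ has rank greater than $6s$ on $\cc\times S$. Suppose not. By Lemma \ref{lin}(a), there are subspaces $\cc_0\subset\cc$ and $S_0\subset S$, both of codimension at most $6s$, with $[\cc_0,S_0]=0$. Then $\cc_0\cap S_0$ is central in $S_0$ and has dimension greater than $\delta/2+1$. Choose independent vectors $x_j\in\cc_0\cap S_0$ for $j\leq\lceil\delta/2\rceil$ and $y_j\in S_0$ for $j\leq\lfloor\delta/2\rfloor$. Let $h=\sum x_jy_j$, with the square of the last $x_j$ added if $\delta$ is odd. Then $A(h)=0$, and Proposition \ref{crit} with $K=0$ contradicts our assumption.
\end{proof}

We call a form of $L$ \emph{regular} if it has the property in (d).

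\begin{Def}
Let $K\subset L$ have dimension $k\geq1$. A subspace $F$ is \emph{admissible} for $K$ if it is $K$-isotropic and $U\subset F\subset S$. It is \emph{balanced} if moreover $\dim F=\delta+k$. We put
\[e(K,F)=m-\dim F-\dim KF,\qquad\text{where }KF\subset V^* .\]
We call $K$ \emph{ample} if it has a balanced subspace $W$ with $e(K,W)\geq l-1$.
\end{Def}

Note that $\dim F^K/F\geq e(K,F)$, and that $e(K,W)=p-k-\dim KW$ when $W$ is balanced. By compactness and semicontinuity of the rank, the ample subspaces of a given dimension form a closed set. We shall prove that $L$ is ample and derive a contradiction from this. The next lemma is where the metric is built.

\begin{Le}\label{window}
There is no balanced subspace $W$ for $K$ such that $e=e(K,W)$ satisfies
\[l-1\leq e\leq\dim[x,W]-k-4s .\]
\end{Le}

\begin{proof}
Suppose that $W$ is such a subspace. Put $E=[W,W]$ and $\varphi=\dim E-\dim KW$. By Lemma \ref{setup}(c), $p-l\leq\dim E\leq p-k$, so $0\leq\varphi\leq e$.

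Enlarge $H$ to $H^+$ by adding $2l$ generic vectors of $W$. Then $[H^+,H^+]=E$, and the sum $\R x+H^++Y$ is direct. Put $n_0=\dim[x,H^+]$, so that $s\leq n_0\leq s+2l$. For $Y_0\subset Y$ put
\[\nu=k+\dim K(\R x+H^++Y_0)-\dim K(\R x+H^+).\]
For $Y_0=0$ we have $\nu=k<n_0$. For $Y_0=Y$ we have $\nu\geq k(2s-2l)\geq n_0$, since $K\otimes U$ has no relation. Each new vector raises $\nu$ by at most $k$, so we can choose $Y_0$ with $0\leq\nu-n_0<k$.

Write $W=\R x\oplus H^+\oplus Y_0\oplus W'$ and consider
\[h=-\theta x^2+h_0+\theta^{-1}f,\qquad h_0=h_H-\eta h_Y .\]
Here $h_H$, $h_Y$ and $f$ are positive definite on $H^+$, $Y_0$ and $W'$. The number $\eta>0$ is small and fixed, $f$ stays in a compact set, and $\theta\to\infty$.

First,
\[B(h)=-\theta B(x^2)+B(h_0)+\theta^{-1}B(f).\]
The first term is negative definite on $Kx$, which has dimension $k$. Modulo $Kx$, the second is nondegenerate on $K(\R x+H^++Y_0)$, with $\nu-k$ negative squares. Modulo this larger space, the third is positive definite on $KW$. Taking Schur complements in this order, we see that for large $\theta$ the form $B(h)$ has rank $\dim KW$ and exactly $\nu$ negative squares.

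Next, with $M=\ad_x$,
\[A(h)=-\theta Mh_0M^*+A(h_0)-MfM^*+O(\theta^{-1}).\]
The first term is nondegenerate on $E_1=[x,H^++Y_0]$, with $n_0$ negative squares. The form $A(h_0)$ is positive definite on $E$, because $A(h_H)$ is. Choose a decomposition $E=E_1\oplus E_2\oplus E_3$ such that $E_1\oplus E_2=[x,W]$ and such that $A(h_0)$ modulo $E_1$ is a sum $G_2+G_3$, with $G_j$ positive definite on $E_j$.

For large $\theta$ we can eliminate the block $E_1$ and then the block $E_3$, which is positive definite. The remaining Schur complement, on $E_2$, is
\[G_2-\bar Mf\bar M^*+O(\theta^{-1}),\]
where $\bar M:W'\to E_2$ is the surjection induced by $M$. It is a smooth function of $(f,\theta^{-1})$ up to $\theta^{-1}=0$. There it is a submersion in $f$, and it vanishes at some positive definite $f$. By the implicit function theorem, for large $\theta$ it takes every sufficiently small value.

Now $\dim E_2\geq\dim[x,W]-4s\geq e+k\geq\varphi+\nu-n_0$. So we can give this complement nullity $\varphi$ and $\nu-n_0$ negative squares. Then $A(h)$ has rank $\dim KW$ and $\nu$ negative squares. Proposition \ref{crit} contradicts our assumption.
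\end{proof}

\begin{Le}\label{exchange}
Suppose that $K$ is ample and contains a regular form. Then every admissible $F$ with $\dim F\leq\delta+k$ satisfies
\[\dim KF<p-k-\delta+5s .\]
\end{Le}

\begin{proof}
By Lemmas \ref{setup}(b) and \ref{window}, no balanced subspace has $l-1\leq e\leq l+k$. Hence the set $\mathcal W$ of balanced subspaces with $e>l+k$ is not empty. If two balanced subspaces share a hyperplane, their values of $e$ differ by at most $k$. So if one of them belongs to $\mathcal W$, the other does too.

We claim that $F$ lies in a member of $\mathcal W$. Choose $W\in\mathcal W$ with $\dim(W\cap F)$ maximal, and suppose that there is $v\in F\setminus W$. Keeping $W\cap F$ fixed, maximize also $\dim(W\cap v^K)$.

If $W\not\subset v^K$, take a hyperplane $W'$ of $W$ containing $W\cap v^K$, and hence containing $W\cap F$. Since $e(K,W)>k$, there is $w\in W^K\cap v^K$ outside $W$. Then $W'+\R w$ contradicts our choice. If $W\subset v^K$, take a hyperplane $W'$ of $W$ containing $W\cap F$. Then $W'+\R v$ contradicts our choice. This proves the claim. In particular, every balanced subspace belongs to $\mathcal W$.

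It remains to show that the minimum $e$ of $e(K,W)$ over $\mathcal W$ exceeds $\delta-5s$. Among the minimizers, choose $W$ with $\dim[x,W]$ maximal. Then either $W\cap\cc=\R x$ or $[x,W]=[x,W^K]$. Indeed, otherwise take $w\in W^K$ with $[x,w]\notin[x,W]$, and note that $W\cap\cc\not\subset U$. A generic hyperplane of $W+\R w$ containing $U$ is again a minimizer, by semicontinuity. It does not contain $W\cap\cc$, so its image under $\ad_x$ is larger than $[x,W]$, which is impossible.

Suppose that $[x,W]=[x,W^K]$. Because $K$ contains a regular form, $\dim(\cc\cap W^K)\leq\delta-5s$. Therefore
\[\dim[x,W]\geq(\delta+k+e)-(\delta-5s)=e+k+5s,\]
contrary to Lemma \ref{window}. So $W\cap\cc=\R x$ and $\dim[x,W]=\delta+k-1$. Lemma \ref{window} then gives $e\geq\delta-4s$.
\end{proof}

Adding a form to $K$ can lower $e$ by about $\delta+k$, which is slightly more than Lemma \ref{exchange} allows us to spend. We recover the difference by creating relations.

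Let $K=\ker\lambda$ be a hyperplane of $K'\subset L$. A \emph{shortcut} for $(K',K)$ is a subspace $F$, admissible for $K'$ and of dimension at most $24s$, whose space $R\subset K'\otimes F$ of relations satisfies $\dim(\lambda\otimes\mathrm{Id})R\geq7s$.

Shortcuts will be built from $U$, one vector at a time. We say that adding $w$ to $F$ is a \emph{gain with leading form} $\zeta\neq0$ if $\zeta w\in K'F$. Each gain whose leading form is outside $K$ raises $\dim(\lambda\otimes\mathrm{Id})R$.

\begin{Le}\label{up}
If $K$ is ample and contains a regular form, and $(K',K)$ has a shortcut, then $K'$ is ample.
\end{Le}

\begin{proof}
Let $F$ be admissible for $K'$, contain the shortcut, and have dimension $j\leq\delta+k$. Then
\[\dim K'F=\dim KF+j-\dim(\lambda\otimes\mathrm{Id})R\leq\dim KF+j-7s .\]
By Lemma \ref{exchange},
\[e(K',F)>2\delta-2j+k+2s\geq2s-k>0 .\]
So $F$ can be enlarged, one vector at a time, up to dimension $\delta+k+1$. The last step lowers $e$ by at most $k+2$, and $2s-2k-2\geq l-1$.
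\end{proof}

\begin{Le}\label{ample}
$L$ is ample.
\end{Le}

\begin{proof}
Let $P(k)$ be the statement that every $k$-dimensional subspace of $L$ is ample. By closedness, it is enough to check it for generic subspaces, and these contain regular forms.

\emph{Case (A).} Add to $U$ a central subspace of dimension $7s$. It meets $U$ trivially, because $L\otimes U$ has no relation. We get a shortcut for every pair $(K',K)$. By Lemma \ref{up}, only $P(1)$ has to be proved. A single form is degenerate on $S$, and $m\geq2\delta$. So the shortcut lies in an isotropic subspace $W\subset S$ of dimension $\delta+1$. Then $e(K,W)\geq p-1-(\delta+1-7s)\geq l-1$.

\emph{Case (B).} Here $m>2\delta$, so every line $K$ has a balanced subspace $W$. Since $S=V$, we have $e(K,W)\geq\max(0,p-\delta-2)\geq l-1$. This proves $P(1)$, and we may assume $l\geq100$.

If $F$ is admissible for $K'$, the elements of $K'$ induce skew forms on $F^{K'}/F$. By \eqref{par}, the dimension $n$ of this space is at least $p/2$ when $\dim F\leq24s$. A nonzero vector in the kernel of the form induced by $\zeta\neq0$ gives a gain with leading form $\zeta$.

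\emph{Step 1: $P(k'-1)$ implies $P(k')$ for $k'\notin\{1,3,7\}$.} Let $\dim K'=k'$. Suppose that no gain is available at $F$. Then all the nonzero elements of $K'$ induce nondegenerate forms, which gives $k'$ independent vector fields on the sphere $S^{n-1}$. By the theorem of Adams \cite{Ad}, $k'+1\leq\varrho(n)$, where $\varrho(2^{4a+b}\cdot\mathrm{odd})=8a+2^b$ for $0\leq b\leq3$. Moreover, adding any vector replaces $n$ by $n-k'-1$.

Suppose that this happens twice in succession, and let $q$ be the largest power of $2$ dividing both $n$ and $n-k'-1$. Then $k'+1\leq\varrho(q)\leq q\leq k'+1$, which forces $k'+1\in\{1,2,4,8\}$. So $14s$ steps give at least $7s$ gains. A generic hyperplane $K$ of $K'$ avoids their leading forms and contains a regular form, and Lemma \ref{up} applies.

\emph{Step 2: $P(k'-1)$ implies $P(k'+1)$ for $k'\in\{3,7\}$.} Let $L'\subset L$ have dimension $k'+1$ and contain a regular form $\eta$. We first find an ample hyperplane $K'$ of $L'$ containing $\eta$.

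Choose $\xi\in L'$ independent of $\eta$, and put
\[\Gamma=\{(y,y')\in V\times V:\xi y=\eta y'\},\qquad\dim\Gamma\geq m .\]
Each $\zeta\in L'$ defines a quadratic form $\zeta(y,y')$ on $\Gamma$, and this form vanishes for $\zeta=\xi$ and $\zeta=\eta$. In any pencil of real quadratic forms, some member has an isotropic subspace of at least half the dimension. Indeed, the sets of members with more than half of their squares positive, respectively negative, are open, disjoint and exchanged by a change of sign, so they cannot cover the circle.

Applying this remark $k'-2$ times, we obtain a hyperplane $K'\ni\xi,\eta$ of $L'$ and a subspace $\Gamma'\subset\Gamma$, with $\dim\Gamma'\geq m/32$, on which $K'(y,y')=0$. Let $F$ be admissible for $K'$, with $\dim F\leq24s$. By \eqref{par}, there is a pair $(y,y')\in\Gamma'$ with $y,y'\in F^{K'}$, not both in $F$. Adding $y$ and $y'$ creates the new relation $\xi\otimes y-\eta\otimes y'$, so at least one of these steps is a gain. After $7s$ pairs we conclude, as in Step 1, that $K'$ is ample.

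We now build a shortcut for $(L',K')$. Let $n=\dim F^{L'}/F$. If $n$ is odd, every induced form is degenerate, and there is a gain with leading form outside $K'$. If $n$ is even, Lemmas \ref{setup}(a) and \ref{lin}(b) give $w\in F^{L'}$ for which $L'\to(F^{L'})^*$, $\zeta\mapsto\zeta w$, is injective. Adding $w$ lowers $n$ by the odd number $k'+2$. So $14s$ steps give a shortcut, and $L'$ is ample by Lemma \ref{up}.

Together, Steps 1 and 2 prove $P(l)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{mainpr}]
By Lemma \ref{ample}, we may apply Lemma \ref{exchange} to $L$ and $F=\mathrm{span}(w_1,\ldots,w_i)$. There is no relation on $F$, so $li<p-\delta+5s$. This contradicts \eqref{par}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
If $\df(V)\leq1$, then $\g$ has a Ricci-flat metric by Section 3, and we take the orthogonal sum with $\R^t$. Otherwise, let $S_0$ be a core of $\g$. Adding central generators does not create brackets, so $S=S_0\oplus\R^t$ is a core of $\g\oplus\R^t$. Its defect satisfies $\delta\geq t\geq C\sqrt p$, where $p=\dim[S,S]\leq\dim[\g,\g]$. If $p<\delta$ we apply Lemma \ref{small}. If $p\geq\delta$ we apply case (A) of Proposition \ref{mainpr}.
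\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
We may assume $\delta\geq2$. If $\dim V>2\dim Z$, every core satisfies $\dim[S,S]\leq\dim Z<\delta$, and Lemma \ref{small} gives (i). Case (ii) is Lemma \ref{large}. In case (iii), $V$ is a core. By (i) we may assume $\dim Z>\delta$, and case (B) of Proposition \ref{mainpr} applies.
\end{proof}

We close with an illustration of the basic cancellation and of the semistability condition.

\begin{exem}
Let $\g$ be the Heisenberg algebra with $[e_1,e_2]=[e_3,e_4]=z$, so that $\delta=3$. For $h=(e_2+e_3)^2+e_4^2-e_1^2$ we find $A(h)=z^2-z^2=0$. Declare $e_1$, $e_2+e_3$, $e_4$ orthonormal with $e_1$ timelike, and let $(e_2,z)$ be a hyperbolic pair orthogonal to them. This metric is Ricci-flat.
\end{exem}

\begin{exem}
A generic bracket $\Lambda^2\R^m\to\R^p$ with $\delta=m-p\geq4$ is semistable. Indeed, suppose that a subspace of dimension $n$ has its brackets in a subspace of dimension $a<n-\delta$. This imposes $(p-a)\binom n2$ conditions on the bracket. The two subspaces depend on $n(m-n)+a(p-a)<2n(p-a)$ parameters, and $2n\leq\binom n2$ since $n\geq5$.

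On the other hand, the algebra with brackets $[e_0,e_j]=z_j$, $1\leq j\leq p$, is not semistable for $p\geq2$. Its defect is $1$, and the span of $e_1,\ldots,e_p$ has defect $p$. For algebras which are not semistable, the relations created in case (B) hold on a core but need not hold on $V$. This is why we use central vectors in case (A).
\end{exem}

\begin{thebibliography}{99}

\bibitem{Ad} J. F. Adams, Vector fields on spheres, Ann. of Math. 75 (1962), 603--632.

\bibitem{BT} M. Boucetta and O. Tibssirte, Classification of Einstein Lorentzian 3-nilpotent Lie groups with 1-dimensional nondegenerate center, arXiv preprint (2020).

\bibitem{BS} M. Bre\v sar and P. \v Semrl, On locally linearly dependent operators and derivations, Trans. Amer. Math. Soc. 351 (1999), 1257--1275.

\bibitem{C1} D. Conti, The Ricci-flatness that lurks in weight, arXiv:2403.00697.

\bibitem{C2} D. Conti, Nilpotent Lie groups without an Einstein metric, arXiv:2612.49130.

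\bibitem{CBR} D. Conti, V. del Barco and F. A. Rossi, Diagram involutions and homogeneous Ricci-flat metrics, Manuscripta Math. (2021), arXiv:1908.05975.

\bibitem{Fl} H. Flanders, On spaces of linear transformations with bounded rank, J. London Math. Soc. 37 (1962), 10--16.

\bibitem{GB} M. Guediri and M. Bin-Asfour, Ricci-flat left-invariant Lorentzian metrics on 2-step nilpotent Lie groups, Arch. Math. (Brno) 50 (2014), 171--192.

\bibitem{KMZ} S. Kopparty, G. Moshkovitz and J. Zuiddam, Geometric rank of tensors and subrank of matrix multiplication, arXiv:2002.09472.

\bibitem{Mi} F. Mizoguchi, Two-step nilpotent Lie algebras obtained by quivers and geometric structures, arXiv:2610.25883.

\end{thebibliography}

\end{document}
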